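# One test function decides explosion for branching processes with competition in a Lévy environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Zhou found the threshold at which competition prevents the explosion of a continuous-state branching process with stable-like jumps in an arbitrary Lévy environment. We give a short, self-contained proof of their explosion and non-explosion theorems, including the critical constant and the Neveu case. Both follow from one estimate of the generator on the function $(1+y)^{-\delta}$ and one application of Itô's formula. The same proof weakens the hypotheses and bounds the explosion time.

## 1. Setting and result

Let $\gamma\in\mathbb R$ and $\kappa,\sigma\ge0$. Let $\mu$ on $(0,\infty)$ and $\nu$ on $\mathbb R$ be measures that integrate $1\wedge z^2$. Let $b:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $b(0)=0$. The continuous-state branching process with competition $b$ in a Lévy environment is the non-negative càdlàg solution of

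$$
\begin{aligned}
dY_t={}&(\gamma Y_t-b(Y_t))\,dt+\sqrt{2\kappa Y_t}\,dB_t+\sigma Y_t\,dW_t\\
&+\iint z\mathbf 1_{\{u\le Y_{t-}\}}\,\widehat N(dt,dz,du)+\int Y_{t-}(e^z-1)\,\widehat M(dt,dz).
\end{aligned}
$$

Here $B,W$ are Brownian motions and $N,M$ are Poisson random measures with intensities $dt\,\mu(dz)\,du$ (for $u>0$) and $dt\,\nu(dz)$. All four are independent. A hat denotes compensation on $\{z<1\}$ for $N$ and on $\{|z|\le1\}$ for $M$. This is the model of Ma and Zhou [7], in whose notation $\gamma=\beta+b_1$, $\kappa=b_2^2$ and $b=b_0(\cdot)$.

The equation holds up to each time $\tau_n=\inf\{t:Y_t\ge n\}$, and the explosion time is $\zeta=\lim_n\tau_n$. A unique strong solution exists by [9, Theorem 1]. We write $\mathbb P_y$ when $Y_0=y$. The generator is

$$
\begin{aligned}
Lf(y)={}&(\gamma y-b(y))f'(y)+\big(\kappa y+\tfrac12\sigma^2y^2\big)f''(y)\\
&+\int y\big[f(y+z)-f(y)-zf'(y)\mathbf 1_{\{z<1\}}\big]\,\mu(dz)\\
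&+\int\big[f(ye^z)-f(y)-y(e^z-1)f'(y)\mathbf 1_{\{|z|\le1\}}\big]\,\nu(dz).
\end{aligned}\tag{1}
$$

Put $\bar\mu(z)=\mu([z,\infty))$. For $0<\alpha<1$, the critical constant is given by Euler's integral:

$$
c_\alpha=\frac1\alpha\int_0^\infty\frac{u^{-\alpha}}{1+u}\,du=\frac{\pi}{\alpha\sin\pi\alpha}.\tag{2}
$$

**Theorem.** *Let $a,\alpha>0$.*

**(a) Explosion.** *Suppose that $\alpha<1$, that $\bar\mu(z)\ge\frac a\alpha z^{-\alpha}$ for all large $z$, and that*
$$\limsup_{y\to\infty}\frac{b(y)}{y^{2-\alpha}}<ac_\alpha .$$
*Then there are $\delta,\lambda>0$ such that*
$$\mathbb P_y(\zeta<\infty)\ \ge\ \mathbb E_ye^{-\lambda\zeta}\ \ge\ 1-\lambda(1+y)^{-\delta}\qquad\text{for all }y\ge0 .$$

**(b) Non-explosion.** *Suppose that $\bar\mu(z)\le\frac a\alpha z^{-\alpha}$ for all large $z$. If $\alpha<1$, suppose also that, for some $K\ge0$,*
$$b(y)\ge ac_\alpha y^{2-\alpha}-Ky\log y\qquad\text{for all large }y.$$
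*Then $\mathbb P_y(\zeta<\infty)=0$ for all $y\ge0$.*

### Previous results

The main results of Ma and Zhou are the following, numbered as in the May 2022 arXiv version of [7]. The inequalities on $\mu$ and $b$ are assumed only for large arguments.

* **[7, Theorem 3.1].** Let $0<\alpha<1$, $\mu(dz)\ge az^{-1-\alpha}dz$ and $b(y)\le b_0y^q$. Suppose that $b_0=0$, or $q<2-\alpha$, or $q=2-\alpha$ and $b_0<ac_\alpha$. Then $\mathbb P_y(\zeta<\infty)>0$ for large $y$.
* **[7, Theorem 3.2].** Let $0<\alpha<2$ and $\mu(dz)\le az^{-1-\alpha}dz$. If $\alpha<1$, let $b(y)\ge b_0y^q$, where either $q>2-\alpha$ and $b_0>0$, or $q=2-\alpha$ and $b_0\ge ac_\alpha$. Then $\mathbb P_y(\zeta<\infty)=0$ for all $y>0$.

Integrating the bounds on $\mu$ over $[z,\infty)$ shows that the first is a special case of (a), and the second a special case of (b) with $K=0$. Together they give the necessary and sufficient condition for stable $\mu$ and power competition [7, Section 3].

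To my knowledge, the proof in [7] is the only earlier proof in this generality. For logistic competition there are integral tests by Foucart [2], without environment, and by Leman and Pardo [4], for subordinator mechanisms in a Brownian environment.

Two later works treat general drifts without environment. Rebotier [10] proves non-explosion for suitably regular $b$ when $\int^\infty u\bar\mu(u)/b(u)\,du<\infty$. For stable $\mu$, this integral diverges when $q=2-\alpha$. Foucart and Rebotier [3] use Laplace duality to obtain criteria on either side of a threshold, for drifts of Lévy–Khintchine form.

### What is new

The main contribution is the proof. It compares with the original as follows.

| | Proof in [7] | Proof below |
|---|---|---|
| Test functions | $\exp(-y^{-\delta})$, and $\log\log(n^2y)$ cut off near $0$ | $(1+y)^{-\delta}$ |
| Term-by-term estimates of the generator | One for each theorem | One for both |
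| Probabilistic input | Two Foster–Lyapunov criteria, with upper and lower barriers | One stopped martingale, with no lower barrier |
| Large environmental jumps | Auxiliary truncated equations, identified with $Y$ by pathwise uniqueness | The bound $1\wedge\delta\lvert z\rvert$ |
| Special integrals | Two Beta-function identities | Only (2) |

Three improvements come with it. Only the tail of $\mu$ is compared with the stable tail. The critical competition may be lowered by $Ky\log y$. Finally, (a) shows that $\zeta\to0$ in probability as $y\to\infty$, and that the explosion probability tends to $1$ at a polynomial rate.

The general tools are classical. Lemma 2 is Dynkin's formula with discounting. Proving non-explosion by approximating the constant $1$ with test functions is a standard idea for martingale problems [1, Chapter 4]. Drift conditions of the form $Lf\le-1$ are used to prove explosion in [8]. For related branching models, power test functions appear in [6] and logarithmic ones in [5]. No result from these works is needed below.

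## 2. Proof

Fix $A\ge1$ such that the assumed bound on $\bar\mu(z)$ holds for $z\ge A$, and put $m(z)=\bar\mu(z\vee A)$. For $y\ge0$ and $0\le\delta\le1$, define

$$
f_\delta(y)=(1+y)^{-\delta},\qquad
H_\delta(y)=y\int_0^\infty\frac{m((1+y)u)}{(1+u)^{1+\delta}}\,du-\frac{b(y)}{1+y}.
$$

Clearly $H_\delta\le H_0$. For $\delta>0$ the function $H_\delta$ is locally bounded, since $m$ is bounded.

The first lemma says that only the competition and the large branching jumps matter.

**Lemma 1.** *For $0<\delta\le1$, the number*
$$\varepsilon_\delta=\sup_{y\ge0}\big|Lf_\delta(y)+\delta f_\delta(y)H_\delta(y)\big|$$
*is finite, and $\varepsilon_\delta\to0$ as $\delta\downarrow0$.*

*Proof.* Write $f=f_\delta$. By Tonelli's theorem and the substitution $v=(1+y)u$,

$$
\int_{[A,\infty)}[f(y)-f(y+z)]\,\mu(dz)=\int_0^\infty\frac{\delta\,m(v)\,dv}{(1+y+v)^{1+\delta}}
=\delta f(y)\int_0^\infty\frac{m((1+y)u)}{(1+u)^{1+\delta}}\,du .
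$$

Also $-b(y)f'(y)=\delta f(y)b(y)/(1+y)$. So the competition and the branching jumps $z\ge A$ contribute exactly $-\delta fH_\delta$ to (1).

For the other terms we use $|f'(y)|\le\delta/(1+y)$ and $|f''(y)|\le2\delta/(1+y)^2$. These give the following bounds in absolute value.

* The linear drift and diffusion terms are at most $(|\gamma|+2\kappa+\sigma^2)\delta$.
* The $\mu$-integrand is at most $\delta z^2$ for $z<1$, by Taylor's formula. It is at most $\delta z\le\delta z^2$ for $1\le z<A$, by the mean value theorem.
* For $|z|\le1$, the $\nu$-integrand is at most $\delta y^2(e^z-1)^2/(1+y/e)^2\le e^4\delta z^2$, by Taylor's formula.
* For $|z|>1$, the $\nu$-integrand is at most $1\wedge\delta|z|$, because $z\mapsto f(ye^z)$ is $\delta$-Lipschitz with values in $[0,1]$.

Hence, with $C$ independent of $\delta$,
$$\varepsilon_\delta\le C\delta+\int_{|z|>1}(1\wedge\delta|z|)\,\nu(dz).$$
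Since $\nu(\{|z|>1\})<\infty$, this is finite and tends to $0$ by dominated convergence. ∎

In particular, $Lf_\delta$ is locally bounded on $[0,\infty)$.

**Lemma 2.** *Let $f=f_\delta$ with $0<\delta\le1$, and let $\lambda,c>0$. If $\lambda f-Lf\ge c$ on $[0,\infty)$, then*
$$\lambda f(y)\ge c\,\big(1-\mathbb E_ye^{-\lambda\zeta}\big)\qquad\text{for all }y\in[0,\infty).$$
*The same implication holds with both inequalities reversed.*

*Proof.* By Itô's formula,
$$e^{-\lambda(t\wedge\tau_n)}f(Y_{t\wedge\tau_n})+\int_0^{t\wedge\tau_n}e^{-\lambda s}(\lambda f-Lf)(Y_s)\,ds$$
is a local martingale. It is bounded, because $0\le f\le1$ and $Lf$ is bounded on $[0,n]$. Taking expectations and letting $t\to\infty$ gives

$$
f(y)=\mathbb E_y\big[e^{-\lambda\tau_n}f(Y_{\tau_n});\,\tau_n<\infty\big]+\mathbb E_y\int_0^{\tau_n}e^{-\lambda s}(\lambda f-Lf)(Y_s)\,ds .
$$

The first term lies in $[0,f(n)]$, and $f(n)\to0$. The second is at least (respectively, at most) $\frac c\lambda(1-\mathbb E_ye^{-\lambda\tau_n})$. Let $n\to\infty$. ∎

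For explosion we fix one small $\delta$. For non-explosion we let $\delta\downarrow0$.

### Proof of (a)

For each $u>0$ we have $\liminf_{y\to\infty}y^\alpha m((1+y)u)\ge\frac a\alpha u^{-\alpha}$. By Fatou's lemma,

$$
\liminf_{y\to\infty}\frac{H_\delta(y)}{y^{1-\alpha}}\ \ge\ \frac a\alpha\int_0^\infty\frac{u^{-\alpha}\,du}{(1+u)^{1+\delta}}-\limsup_{y\to\infty}\frac{b(y)}{y^{2-\alpha}} .
$$

As $\delta\downarrow0$, the first term on the right increases to $ac_\alpha$, by (2). So we can fix $\delta\in(0,1-\alpha)$ for which the right side is positive. Then $f_\delta(y)H_\delta(y)\to\infty$ as $y\to\infty$, and Lemma 1 gives $Lf_\delta\le-1$ on some half-line $[R,\infty)$.

On $[0,R]$, the function $Lf_\delta$ is bounded and $f_\delta\ge f_\delta(R)>0$. Hence, for $\lambda$ large enough,
$$\lambda f_\delta-Lf_\delta\ge1\quad\text{on all of }[0,\infty).$$
Lemma 2 with $c=1$ gives $1-\mathbb E_ye^{-\lambda\zeta}\le\lambda(1+y)^{-\delta}$. ∎

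### Proof of (b)

We first check that, for some $\lambda>0$,
$$H_0(y)\le\lambda\big(1+\log(1+y)\big)\qquad\text{for all }y\ge0.\tag{3}$$

If $\alpha<1$, then $m(z)\le\frac a\alpha z^{-\alpha}$ for all $z>0$. By (2) and the inequality $(1+y)^{1-\alpha}\le1+y^{1-\alpha}$,
$$H_0(y)\le\frac{ac_\alpha\,y(1+y)^{1-\alpha}-b(y)}{1+y}\le ac_\alpha+\frac{ac_\alpha y^{2-\alpha}-b(y)}{1+y}.$$
The last fraction is locally bounded and is at most $K\log y$ for large $y$. So (3) holds.

If $\alpha\ge1$, then $m(z)\le a/(z\vee1)$. We drop the term in $b\ge0$ and split the integral at $u=1/(1+y)$, which gives
$$H_0(y)\le a+a\int_{1/(1+y)}^\infty\frac{du}{u(1+u)}=a+a\log(2+y).$$
So (3) holds again.

Now let $0<\delta\le1$ and write $s=\delta\log(1+y)$, so that $f_\delta(y)=e^{-s}$. By Lemma 1, the inequality $H_\delta\le H_0$, and (3),
$$(\lambda f_\delta-Lf_\delta)(y)\le\lambda e^{-s}(1+s+\delta)+\varepsilon_\delta\le\lambda(1+\delta)+\varepsilon_\delta$$
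for all $y\ge0$. The last step uses $1+s\le e^s$. The reversed form of Lemma 2 yields
$$\lambda(1+y)^{-\delta}\le\big(\lambda(1+\delta)+\varepsilon_\delta\big)\big(1-\mathbb E_ye^{-\lambda\zeta}\big).$$
The constant $\lambda$ does not depend on $\delta$. Letting $\delta\downarrow0$ gives $\mathbb E_ye^{-\lambda\zeta}=0$, so $\zeta=\infty$ almost surely. ∎

**Remark.** The natural Lyapunov function for (b) is $\log(1+y)=\lim_{\delta\downarrow0}(1-f_\delta(y))/\delta$. However, any given unbounded increasing test function makes the $\nu$-integral in (1) diverge for some $\nu$. This is the obstacle that [7] removes by truncating the environment. The argument above never divides by $\delta$. It needs only $\varepsilon_\delta\to0$, rather than $\varepsilon_\delta=O(\delta)$, and this holds for every Lévy environment.
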